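\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\KL}{{\rm KL}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\eps}{\varepsilon}
\newtheorem{tm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\parindent=0pt
\parskip=4pt

\centerline{\LARGE\bfseries Entropy and reconstruction}
\centerline{\LARGE\bfseries of dense random intersection graphs}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine when the attribute sets of a random intersection graph of constant edge density can be recovered from the graph. The threshold number of attributes is an explicit multiple of $n^2/\ln^2n$. Below it, almost all sets can be recovered exactly. Above it, a typical set cannot be located even approximately, and the graph can be coupled with the Erd\H os--R\'enyi graph so that $o(n^2)$ edges differ. These results follow from an asymptotic formula for the entropy, which we prove for community affiliation graphs with several community sizes and strengths. The formula is a minimum over sets of community types, and the minimiser tells which types can be found.
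\end{abstract}

{\bfseries key words:} random intersection graph, overlapping communities, reconstruction, entropy, all-or-nothing transition

\section{Introduction}

An affiliation network is often observed only through its links. We see who has worked with whom, but not the teams that produced the links. The standard model is the random intersection graph $G(n,m,p)$ of \cite{KSS}, a union of $m$ independent cliques on $n$ vertices, where each vertex joins each clique with probability $p$. The community affiliation graph (\cite{YL}, \cite{BL}) allows groups of different sizes which need not be cliques.

Two basic questions are asked about these models. The first is whether the groups can be inferred from the graph. Sparse graphs were treated in \cite{BT}. Nikoletseas, Raptopoulos and Spirakis \cite{NRS} posed the question for $G(n,m,p)$ and considered $m=n^\alpha$, $\alpha<1$. At constant edge density, G\"obel, Ruff and Schiller \cite{GRS} gave a polynomial time algorithm for $np\gg\sqrt{n\ln n}$. They also proved identifiability for $n^{\alpha}\ll m\ll n^{2-\alpha}$, under an upper bound on the edge density. These works do not locate the threshold. Sharp thresholds are known for groups of a fixed size and polynomially small edge density, by Bresler, Guo, Polyanskiy and Yao (\cite{BGP}, \cite{BGPY}); see \cite{GLX} for noisy observations and \cite{MG} for several fixed sizes. In that regime almost all groups can be recovered precisely when almost all cliques of the right size are true groups.

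The second question, going back to \cite{FSS}, is when the graph resembles an Erd\H os--R\'enyi graph. At constant edge density the total variation distance tends to $0$ for $m\gg n^3$ and to $1$ for $m\ll n^3$, see \cite{BBN}.

We find the reconstruction threshold at every constant edge density. We also answer the second question for the edit distance, where the threshold turns out to be the same. At this threshold the groups have logarithmic size, and they may be smaller than the cliques of an Erd\H os--R\'enyi graph of the same density.

We need some terminology. Put $N=\binom n2$ and $h(x)=-x\ln x-(1-x)\ln(1-x)$. Entropy $H$, mutual information $I$ and relative entropy $\KL$ are measured in nats. The Erd\H os--R\'enyi graph is denoted $G(n,q)$, and $\dist(G,G')$ is the number of pairs that are edges in exactly one of $G,G'$. We write whp for ``with probability tending to $1$''. A {\it short list} is a function $\mathcal L$ that assigns to each graph on $[n]$ a family of at most $\exp(o(\ln^2n))$ vertex sets, each of size at most $\ln^2n$. Every polynomially large family of such sets is allowed. For comparison, there are $\exp(\Theta(\ln^2n))$ sets of size $\Theta(\ln n)$.

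Suppose that $mp^2\to\lambda\in(0,\infty)$, so that the edge density tends to $q=1-e^{-\lambda}$. The threshold is
\begin{equation}\label{mstar}
m_*=\frac{h(q)^2}{4\lambda}\,\frac{n^2}{\ln^2n},
\end{equation}
and for $m$ of order $m_*$ we prove that $G=G(n,m,p)$ satisfies
\begin{equation}\label{entbin}
H(G)=(1+o(1))\,N h(q)\min\{1,\sqrt{m/m_*}\}.
\end{equation}
The two terms of the minimum are the entropy of $G(n,q)$ and the entropy of the cliques. Each is an obvious upper bound on $H(G)$. The difficulty is to show that nothing else is lost.

Section 2 states the results for $G(n,m,p)$. Section 3 treats the community affiliation graph, where there may be several transitions. All proofs are in Section 4.

\section{Binomial intersection graph}

Let $S_1,\dots,S_m$ be independent subsets of $[n]$, each containing every vertex independently with probability $p$. We say that $v$ has attribute $i$ if $v\in S_i$. Two vertices are adjacent in $G=G(n,m,p)$ if they share an attribute. In this section $m=m_n\to\infty$ and $mp^2\to\lambda\in(0,\infty)$, and $q$ and $m_*$ are as above.

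\begin{tm}\label{T1}
{\rm (a)} Assume that $\limsup m/m_*<1$ and $m\ge n^\alpha$ for some $\alpha>0$. There is a family of sets $\widehat{\mathcal S}$, determined by $G$, such that whp
$$|\widehat{\mathcal S}\,\triangle\,\{S_1,\dots,S_m\}|=o(m).$$
{\rm (b)} Assume that $\liminf m/m_*>1$ and $m=O(m_*)$. For every short list $\mathcal L$ and every $\eps>0$,
$$\PP\bigl(|T\cap S_1|\ge\eps\ln n\ \text{ for some }T\in\mathcal L(G)\bigr)\to0 .$$
\end{tm}

In case (b) the sets have size of order $\ln n$. Thus, for all but $o(m)$ of them, no estimator finds even a small constant fraction of the members. A jump of this kind is called all-or-nothing, cf.\ \cite{RXZ}, \cite{BGPY}.

\begin{tm}\label{T2}
If $\liminf m/m_*>1$, then $G$ and $G(n,q)$ can be coupled so that $\E\,\dist(G,G(n,q))=o(n^2)$. If $\limsup m/m_*<1$, then every coupling has $\E\,\dist(G,G(n,q))=\Omega(n^2)$.
\end{tm}

{\it Example 1.} Let $q=1/2$. Then $m_*=\frac{\ln2}{4}n^2/\ln^2n$, and at $m=m_*$ the mean set size is $(2+o(1))\ln n$. The largest clique of $G(n,1/2)$ has about $2.885\ln n$ vertices. So sets of mean size $2.1\ln n$ can be recovered, although cliques of this size appear in $G(n,1/2)$ by chance. Sets of mean size $1.9\ln n$ cannot be recovered.

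{\it Remark 1.} Our estimators are not computationally efficient. We also do not address the stricter task of recovering all $m$ sets without error.

\section{Community affiliation graph}

Fix a finite set $\mathcal T$ of types. There are $m_j$ communities of type $j$. Such a community is a pair $(S,X)$, where $S$ contains each vertex of $[n]$ independently with probability $p_j$, and $X$ contains each pair of vertices of $S$ independently with a fixed probability $\gamma_j\in(0,1]$. The graph $G$ is the union of the graphs $X$ of all communities and a background graph $G(n,\beta_n)$. All these ingredients are independent. We assume

{\it (i) $np_j/\ln n\to c_j\in(0,\infty)$ for each $j$;}

{\it (ii) $m_jp_j^2\to\lambda_j\in[0,\infty)$ for each $j$, and $\beta_n\to\beta\in[0,1)$.}

For $A\subset\mathcal T$, let $\xi_A$ be the list of vertex sets of all communities with types in $A$. Let $\Lambda_j$ be independent Poisson variables with means $\lambda_j$. With $0^0=1$, put
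$$
\pi_A=1-(1-\beta)\prod_{j\notin A}e^{-\lambda_j\gamma_j}\prod_{j\in A}(1-\gamma_j)^{\Lambda_j},
\qquad
F(A)=\sum_{j\in A}\frac{2\lambda_j}{c_j}+\E\,h(\pi_A).
$$
Here $\pi_A$ is the limit in distribution of the conditional edge probability given $\xi_A$. In particular, $\pi_\emptyset$ is the limiting edge density. The number $NF(A)$ is the cost of describing $\xi_A$ first and then the edges one by one.

\begin{tm}\label{T3}
Assume {\rm (i)} and {\rm (ii)}. For every $B\subset\mathcal T$,
\begin{equation}\label{main}
N^{-1}H(G,\xi_B)\to\min_{A\supset B}F(A).
\end{equation}
In particular, $N^{-1}H(G)\to\min_AF(A)$. A coupling with $\E\,\dist(G,G(n,\pi_\emptyset))=o(n^2)$ exists if and only if $\emptyset$ minimises $F$.
\end{tm}

\begin{tm}\label{T4}
Assume {\rm (i)} and {\rm (ii)} with all $\lambda_j>0$, and assume that $F$ has a unique minimiser $A_*$. Let $S$ be the vertex set of the first community of type $j$.

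{\rm (a)} If $j\in A_*$, then $H(S\mid G)=o(H(S))$, and there is a short list such that $S\in\mathcal L(G)$ whp.

{\rm (b)} If $j\notin A_*$, then for every short list and every $\eps>0$, whp no $T\in\mathcal L(G)$ satisfies $|T\cap S|\ge\eps\ln n$.
\end{tm}

For one type with $\gamma=1$ and $\beta=0$, the two values of $F$ are $h(q)$ and $2\lambda/c$. This gives (\ref{entbin}). In this case Theorem \ref{T1}(a) improves the short list to the sets themselves. For the general model we prove only list recovery.

{\it Example 2.} Take two types of cliques, no background, and $\lambda_1=\lambda_2=\frac12\ln2$. To three decimals,
$$F(\emptyset)=0.693,\qquad F(\{j\})=0.693/c_j+0.428,\qquad F(\{1,2\})=0.693(1/c_1+1/c_2).$$
For $(c_1,c_2)=(2.5,1.5)$ nothing can be found. For $(3,1.5)$ only the larger communities can be found. For $(2.5,1.7)$ both types can be found. In the last case neither type could be found if the other were replaced by independent edges of the same density.

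{\it Remark 2.} A minimum over subsets like (\ref{main}) is familiar from multiple access channels with random codes \cite{CT}. Here the codewords are the communities, and their edges are strongly dependent, so the random coding argument does not apply directly.

\section{Proofs}

Section 4.1 proves Theorems \ref{T3} and \ref{T4}. Section 4.2 derives Theorems \ref{T1} and \ref{T2}.

The proof of (\ref{main}) replaces communities by independent edges one at a time. This is an interpolation in the spirit of \cite{GT}. We show that each replacement either changes the entropy negligibly in the relevant direction, or occurs in a model where a whole type can be decoded. To prove this dichotomy we confine the community to a set of about $n^{1-\delta}$ vertices. The edges in that set are nearly independent given the remaining data, by a variant of the pinning lemma (\cite{Mon}, \cite{CKPZ}). We then use a truncated likelihood ratio, as for a single planted subgraph in \cite{ACV}.

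Graphs are identified with $0$--$1$ vectors indexed by pairs $e$, and $\vee$ denotes union. We write $G_{-e}$ for all coordinates except $e$. For a vertex set $R$, $G_R$ consists of the coordinates $e\subset R$ and $G_{-R}$ of the others. We pass to subsequences without changing notation.

\subsection{Community affiliation graph}

We collect the general inequalities first, and then prove four lemmas specific to the model.

\begin{lem}\label{L1}
{\rm (a) (Marton \cite{Mar})} Let $\mu$ be a product measure on a product of $l$ finite sets. Any probability measure $\mu'$ can be coupled with $\mu$ so that the expected number of differing coordinates is at most $(l\,\KL(\mu'\|\mu)/2)^{1/2}$.

{\rm (b)} Let $U,U'\in\{0,1\}^l$ satisfy $\E\,\dist(U,U')\le\theta l$, where $\theta\le1/2$. Replacing $U$ by $U'$ changes the entropy of $U$, or its mutual information with another variable, by at most $lh(\theta)$. The same holds for conditional versions.

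{\rm (c)} If $w>0$, and $S'$ has the law of $S$ and is independent of $U$, then
$$I(S;U)\ge\E\ln w(S,U)-\ln\E\,w(S',U).$$

{\rm (d)} Let $(S_i,X_i)$, $i\le M$, be independent identically distributed communities, independent of a pair $(Z,G)$. Put $U=G\vee X_1\vee\dots\vee X_M$. Then
$$M\,I(S_1;U\mid Z)\le I(S_1,\dots,S_M;U\mid Z)\le M\,I(S_1;G\vee X_1\mid Z).$$
\end{lem}

\begin{proof}[Proof of Lemma \ref{L1}]
Part (b) holds because the difference of $U$ and $U'$ modulo $2$ has entropy at most $lh(\theta)$. Part (c) is the Donsker--Varadhan inequality. For (d), expand the middle term as $\sum_iI(S_i;U,S_1,\dots,S_{i-1}\mid Z)$. Each summand is at least $I(S_i;U\mid Z)$. By data processing it is at most $I(S_i;G\vee X_i\mid Z)$.
\end{proof}

Let $\Lambda_i(\tau)$, $0\le\tau\le1$, be independent Poisson processes with rates $\lambda_i$. Given the processes, let $y\in\{0,1\}$ vanish with probability $(1-\beta)\prod_i(1-\gamma_i)^{\Lambda_i(1)}$. For $B\subset A$ define
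$$\psi_{A,B}(\tau)=H\bigl(y\mid \Lambda_i(1),\,i\in B;\ \Lambda_i(\tau),\,i\in A\setminus B\bigr).$$
Then $\psi_{A,B}(0)=\E h(\pi_B)$ and $\psi_{A,B}(1)=\E h(\pi_A)$.

\begin{lem}\label{L2}
We have $\psi_{A,B}(\tau)\ge(1-\tau)\psi_{A,B}(0)+\tau\psi_{A,B}(1)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{L2}]
Condition throughout on $\Lambda_i(1)$, $i\in B$. Cut $[0,1]$ into $l$ equal intervals, and let $\Delta_1,\dots,\Delta_l$ be the vectors of increments of the processes with types in $A\setminus B$. They are independent, and their joint law with $y$ is symmetric. Hence
$$I(\Delta_t;y\mid\Delta_1,\dots,\Delta_{t-1})=I(\Delta_1;y,\Delta_2,\dots,\Delta_t)$$
is nondecreasing in $t$. This proves the claim for rational $\tau$. Continuity gives the rest.
\end{proof}

The setting of Lemmas \ref{L3}--\ref{L5} is as follows. The graph $G$ satisfies (i), has $O(n^2/\ln^2n)$ communities, and has $\beta_n\ge\beta_0$ for a constant $\beta_0>0$. We put $b=\ln(1/\beta_0)$ and $Z=\xi_B$ for some $B\subset\mathcal T$. Fix $\delta\in(0,1/4)$, and put $\varrho=n^{-\delta}$ and $s=\lceil2\varrho n\rceil$. All error terms will be uniform in the numbers of communities and in $\beta_n$.

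Write $G[u]$ and $Z[u]$ for the restrictions to the vertex set $[u]$, and put
$$a(u)=H\bigl(G_e\mid Z[u],\,G[u]_{-e}\bigr),\qquad e=\{1,2\}.$$
This function is nonincreasing and takes values in $[0,\ln2]$. We call $u\in[n-n^{1-\delta/4},n]$ {\it stable} if
\begin{equation}\label{stable}
a(u-s)-a(u)\le n^{-\delta/4}.
\end{equation}
Consider the candidates $u=n-is$, $0\le i<\lfloor n^{\delta/2}\rfloor$. The left sides of (\ref{stable}) sum to at most $\ln 2$ over these candidates. By averaging and Markov's inequality:

$(*)$ {\it Given any $L$ such models, some candidate $u$ is stable for all but $O(Ln^{-\delta/4})$ of them. A single model has a stable $u$ when $n$ is large.}

In the three lemmas we fix $u$ and write $G,Z$ for $G[u],Z[u]$. Let $(S,X)$ be an additional independent community on $[u]$, with the parameters $p,\gamma$ of one of the types. Put
$$k=up,\qquad K=\tbinom u2p^2=(1+o(1))k^2/2 .$$
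For $x\in[\beta_0,1]$ let $x'=x+\gamma(1-x)$ and
$$D(x)=\KL\bigl({\rm Bern}(x')\,\|\,{\rm Bern}(x)\bigr),\qquad \varphi(x)=(1-x)\ln\frac{1-x}{x}.$$
Both functions are continuous, convex and at most $b$. Direct calculation gives
\begin{equation}\label{ident}
D(x)+h(x')-h(x)=\gamma\varphi(x).
\end{equation}
Finally, put $\pi_e^*=\PP(G_e=1\mid Z,G_{-e})\ge\beta_0$ and $r=\E D(\pi^*_e)$. By symmetry, $r$ does not depend on $e$.

\begin{lem}\label{L3}
Let $W$ be an independent copy of $G(u,\gamma p^2)$, and put
$$\Gamma=H(G\vee X\mid Z)-H(G\vee W\mid Z).$$
Then $\Gamma\ge-(b+1)K$. If $u$ is stable, then $\Gamma\ge I(S;G\vee X\mid Z)-rK-o(K)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{L3}]
Add $W$ to $G$ one pair at a time. At the pair $e$, let $x$ be the conditional probability of $G_e=1$ given $Z$ and the current values at the other pairs. By concavity of $h$, the conditional entropy grows by
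$$\E\bigl[h(x+\gamma p^2(1-x))-h(x)\bigr]\le\gamma p^2\,\E\varphi(x).$$
Since $x$ is a conditional expectation of $\pi_e^*$, we have $\E\varphi(x)\le\E\varphi(\pi_e^*)$. Therefore
\begin{equation}\label{noise}
H(G\vee W\mid Z)-H(G\mid Z)\le K\gamma\,\E\varphi(\pi^*_e).
\end{equation}
Also $H(G\vee X\mid Z)\ge H(G_{-S}\mid Z,S)\ge H(G\mid Z)-K\ln2$. This gives the first claim.

For the second, write $H(G\vee X\mid Z)=I(S;G\vee X\mid Z)+H(G\vee X\mid Z,S)$. For a fixed value of $S$,
$$H(G\vee X\mid Z)-H(G\mid Z)=H\bigl((G\vee X)_S\mid Z,G_{-S}\bigr)-H(G_S\mid Z,G_{-S}).$$
By the chain rule and further conditioning, the first term on the right is at least $\binom{|S|}2\E h((\pi^*_e)')$. For $|S|\le s$ the second is at most $\binom{|S|}2a(u-s)$, and $a(u-s)\le\E h(\pi_e^*)+n^{-\delta/4}$. Sets with $|S|>s$ contribute $o(1)$. Averaging over $S$ gives
$$H(G\vee X\mid Z)-H(G\mid Z)\ge I(S;G\vee X\mid Z)+K\,\E\bigl[h((\pi^*_e)')-h(\pi^*_e)\bigr]-o(K).$$
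Subtract (\ref{noise}) and use (\ref{ident}).
\end{proof}

For a symmetric array $f$ indexed by $R$, with zero diagonal, write $\|f\|=\max_{P,Q\subset R}|\sum_{v\in P,\,w\in Q}f_{vw}|$.

\begin{lem}\label{L4}
Let $u$ be stable, and let $R\subset[u]$ be a fixed set of size $\nu=(1+o(1))\varrho n$. Put $Y=(Z,G_{-R})$. For $e\subset R$ put $\pi_e=\PP(G_e=1\mid Y)$ and $f_e=D(\pi_e)-r$.

{\rm (a)} There is a graph $G'$ on $R$ whose edges, given $Y$, are independent with probabilities $\pi_e$, and such that $\E\,\dist(G_R,G')\le\binom\nu2n^{-\delta/8}$.

{\rm (b)} We have $\E\|f\|=o(\nu^2)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{L4}]
{\it Proof of (a).} For $e\subset R$, the variable $Y$ contains all the data on the vertex set $([u]\setminus R)\cup e$ except $G_e$. Hence $H(G_e\mid Y)\le a(u-s)$. On the other hand, $H(G_R\mid Y)\ge\binom\nu2a(u)$. The mean relative entropy of the conditional law of $G_R$ with respect to the product of its marginals is therefore
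$$\sum_{e\subset R}H(G_e\mid Y)-H(G_R\mid Y)\le\tbinom\nu2n^{-\delta/4}.$$
Lemma \ref{L1}(a) and Jensen's inequality give (a).

{\it Proof of (b).} By Pinsker's inequality, $2\E(\pi_e-\pi_e^*)^2\le H(G_e\mid Y)-a(u)=o(1)$. As $D$ is uniformly continuous,
\begin{equation}\label{total}
\E\sum_{e\subset R}f_e=o(\nu^2).
\end{equation}
Call a set of pairs a {\it block} if it consists of the pairs joining two disjoint subsets of $R$, or is the complement of such a set in $\binom R2$. There are at most $2\cdot3^\nu$ blocks. Let $\mathcal C=\mathcal C(Y)$ be a block maximising $\sum_{e\in\mathcal C}f_e$. We shall prove
\begin{equation}\label{block}
\E\sum_{e\in\mathcal C}f_e\le o(\nu^2).
\end{equation}
By (\ref{total}) and complementation, the maximum of $-\sum f_e$ over blocks then has mean $o(\nu^2)$ as well. A random bipartition of $R$ shows that $\|f\|$ is at most four times the corresponding maximum over disjoint $P,Q$. So (\ref{block}) implies (b).

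The idea is that $\mathcal C$ carries too little information for conditioning on it to alter the graph much. Let $\Omega$ be the list of the communities and the background edge indicators. It has $O(n^2)$ independent coordinates, and it determines $\mathcal C$. The relative entropy of the law of $\Omega$ given $\mathcal C$, with respect to the law of $\Omega$, has mean $H(\mathcal C)=O(n)$. Apply Lemma \ref{L1}(a) for each value of $\mathcal C$. We obtain a copy $\tilde\Omega$ of $\Omega$ that is {\it independent of $\mathcal C$} and differs from $\Omega$ in $O(n^{3/2})$ coordinates on average. We mark variables built from $\tilde\Omega$ with a tilde.

With probability $1-O(n^{-5})$, all communities in both copies have at most $\ln^2n$ vertices. View $(Z,G)$ and $(\tilde Z,\tilde G)$ as binary vectors of length $O(n^3)$. Their expected distance is then $O(n^{3/2}\ln^4n)$, and the error in Lemma \ref{L1}(b) is $O(n^{3/2}\ln^5n)=o(\nu^2)$.

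Fix $\theta\in(0,1)$. For $e\subset R$ take fresh independent Bernoulli variables $\eta_e$ and $\eta_e'$, with means $\theta$ and $\gamma$. Put $O_e=G_e\vee\eta_e\eta'_e$ and $\tilde O_e=\tilde G_e\vee\eta_e\eta'_e$. The preceding paragraph gives
\begin{equation}\label{compare}
I(\eta_{\mathcal C};O_{\mathcal C},Y\mid\mathcal C)\le I(\eta_{\mathcal C};\tilde O_{\mathcal C},\tilde Y\mid\mathcal C)+o(\nu^2).
\end{equation}
If $G_e$ has law ${\rm Bern}(x)$ with $x\ge\beta_0$, then
$$I(\eta_e;O_e)=\theta D(x)-\KL\bigl({\rm Bern}(x+\theta\gamma(1-x))\,\|\,{\rm Bern}(x)\bigr).$$
This lies between $\theta D(x)-\theta^2/\beta_0$ and $\theta D(x)$.

The $\eta_e$ are independent and $\mathcal C$ is a function of $Y$. Hence the left side of (\ref{compare}) is at least
$$\theta\,\E\sum_{e\in\mathcal C}D(\pi_e)-\theta^2\nu^2/\beta_0 .$$
On the right side, fix a value $C$ of $\mathcal C$. This does not affect the law of $\tilde\Omega$. The chain rule and data processing give
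$$I(\eta_C;\tilde O_C,\tilde Y)\le\sum_{e\in C}I(\eta_e;\tilde O_e\mid\tilde Z,\tilde G_{-e})\le\theta r|C|.$$
Thus $\E\sum_{e\in\mathcal C}f_e\le\theta\nu^2/\beta_0+o(\nu^2)$. Since $\theta$ is arbitrary, (\ref{block}) follows.
\end{proof}

We now generate $S$ in two stages. First, each vertex enters a set $R$ independently with probability $\varrho$. Then each vertex of $R$ enters $S$ independently with probability $\sigma=p/\varrho$. Given $S$, the set $R$ is independent of $(Z,G,X)$. Therefore
\begin{equation}\label{split}
I(S;G\vee X\mid Z)=I(R;G\vee X\mid Z)+I(S;G\vee X\mid Z,R).
\end{equation}

\begin{lem}\label{L5}
If $u$ is stable, then
$$I(S;G\vee X\mid Z,R)\ge\min\{rK,\ (1-3\delta)k\ln n\}-o(K).$$
\end{lem}

\begin{proof}[Proof of Lemma \ref{L5}]
Mutual information is nonnegative and $|R|=(1+o(1))\varrho n$ whp. So we may fix $R$ as in Lemma \ref{L4}, and we use the notation of that lemma.

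Put $M=\lfloor\nu^2n^{-\delta/16}\rfloor$. Take $M$ independent copies $(S_i,X_i)$ of $(S,X)$ inside $R$. Write $X^*=X_1\vee\dots\vee X_M$ and $U=G'\vee X^*$. We apply Lemma \ref{L1}(d), then Lemma \ref{L1}(b) with Lemma \ref{L4}(a), and then Lemma \ref{L1}(d) again:
\begin{align*}
M\,I(S;G\vee X\mid Z)&\ge I(S_1,\dots,S_M;G_R\vee X^*\mid Y)\\
&\ge I(S_1,\dots,S_M;U\mid Y)-\nu^2h(n^{-\delta/8})\\
&\ge M\,I(S_1;U\mid Y)-o(M).
\end{align*}
It remains to bound $I(S_1;U\mid Y)$ from below.

Put $\ell_e(1)=\ln(\pi_e'/\pi_e)$ and $\ell_e(0)=\ln(1-\gamma)$, allowing $-\infty$. Then $\ell_e\le b$. The mean of $e^{\ell_e}$ under ${\rm Bern}(\pi_e)$ is $1$, and the mean of $\ell_e$ under ${\rm Bern}(\pi'_e)$ is $D(\pi_e)$.

Fix a small $\eps>0$. Call $T\subset R$ {\it good} if $|T|\le(1+\eps)k$ and
$$\Bigl|\sum_{e\subset J}(\ell_e(U_e)-r)\Bigr|\le\eps k|J|\qquad\text{for all }J\subset T.$$
Let $\kappa$ be the largest number in $(0,1]$ with $\kappa rk/2\le(1-3\delta)\ln n$. For each value of $Y$ we apply Lemma \ref{L1}(c) with
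$$w(T,U)=1+{\bf 1}_{\{T\text{ is good}\}}\exp\Bigl(\kappa\sum_{e\subset T}\ell_e(U_e)\Bigr).$$
We shall show that
\begin{equation}\label{two}
\E\ln w(S_1,U)\ge\kappa rK-O(\eps K),\qquad\E\bigl(w(S',U)\mid Y\bigr)\le2+o(1).
\end{equation}
Letting $\eps\to0$ then proves the lemma.

{\it Proof of the first bound of (\ref{two}).} We have $w\ge1$, and $|S_1|=(1+o(1))k$ whp. So it suffices to show that $S_1$ is good whp.

The probability that another $S_i$ shares a pair with $S_1$ is at most $M\nu^2\sigma^4=o(1)$. Thus we may replace $U$ by $G'\vee X_1$ on $S_1$. Let ${\bf A}$ be the symmetric matrix indexed by $S_1$ with zero diagonal and entries $\ell_e((G'\vee X_1)_e)-r$. Given $Y$ and $S_1$, the entries above the diagonal are independent and have means $f_e$. They are also bounded, since the value $\ell_e(0)$ is never taken when $\gamma=1$. Closed walks with a repeated vertex contribute $O(k^3)$ to the fourth moment, so
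$$\E\,{\rm tr}\,{\bf A}^4=O(k^3)+\sigma^4\,\E\sum_{v_1,\dots,v_4\in R}f_{v_1v_2}f_{v_2v_3}f_{v_3v_4}f_{v_4v_1}.$$
For fixed $v_3,v_4$ the sum over $v_1,v_2$ is $O(\|f\|)$. By Lemma \ref{L4}(b), $\E\,{\rm tr}\,{\bf A}^4=o(k^4)$. Hence whp the operator norm of ${\bf A}$ is at most $\eps k$. Evaluating its quadratic form at the indicator vector of $J$ shows that $S_1$ is good.

{\it Proof of the second bound of (\ref{two}).} Fix $Y$ and a set $T$ with $|T|\le(1+\eps)k$. Put $J_i=T\cap S_i$, and let $Q$ be the union of those $J_i$ with $|J_i|>\eps k$. We divide the pairs of $T$ into three classes.

First, if $T$ is good and $\eps$ is small enough, then
$$\kappa\sum_{e\subset Q}\ell_e(U_e)\le\kappa\bigl(r(1+\eps)k/2+\eps k\bigr)|Q|\le(1-2\delta)|Q|\ln n .$$
Second, each other pair contained in some $J_i$ contributes at most $b$ to the exponent. Third, on the remaining pairs $U$ equals $G'$. These give independent factors $\exp(\kappa\ell_e(G'_e))$, each of mean at most $1$ by Jensen's inequality. Consequently
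$$\E\bigl(w(T,U)-1\mid Y\bigr)\le\E\prod_{i\le M}g(|J_i|)=\bigl(\E\,g(|J_1|)\bigr)^M,$$
where $g(t)=\exp\bigl(b\binom t2\bigr)$ for $t\le\eps k$, and $g(t)=n^{(1-2\delta)t}$ for $t>\eps k$.

We have $g(0)=g(1)=1$ and $\PP(|J_1|=t)\le(2k\sigma)^t$, where $2k\sigma=n^{\delta-1+o(1)}$. Consider $M\sum_{t\ge2}(2k\sigma)^tg(t)$.
\begin{itemize}
\item The term $t=2$ is $O(k^4n^{-\delta/16})$.
\item For $3\le t\le\eps k$ we have $g(t)\le n^{\delta t}$ if $\eps$ is small. These terms sum to at most $n^{4\delta-1+o(1)}$.
\item The terms $t>\eps k$ sum to at most $Mn^{-(\delta-o(1))\eps k}$.
\end{itemize}
All three contributions are $o(1)$. Hence $(\E g(|J_1|))^M=1+o(1)$, uniformly in $Y$ and $T$. For larger $T$ we have $w=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The sets of type $j$ have total entropy $m_jnh(p_j)=2N\lambda_j/c_j+o(N)$. The number of them containing a given pair converges in distribution to $\Lambda_j$. For $A\supset B$ this gives
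\begin{equation}\label{upper}
H(G,\xi_B)\le H(\xi_A)+\sum_eH(G_e\mid\xi_A)=NF(A)+o(N).
\end{equation}

For the lower bound we may assume $\beta>0$. Indeed, adding an independent $G(n,\zeta)$ changes the entropy by at most $Nh(\zeta)$, and $F$ is continuous in $\beta$. We use downward induction on $B$, for all parameter values at once. For $B=\mathcal T$ the edges are independent given $\xi_B$, so (\ref{upper}) with $A=B$ is an equality.

Let $B\ne\mathcal T$ and $Z=\xi_B$. Number the communities with types outside $B$ as $1,\dots,L$. Choose the order so that every initial segment contains $\tau m_i+O(1)$ communities of each type $i\notin B$, for some $\tau\in[0,1]$ depending on the segment. For a community numbered $t$ and of type $j$, let $W_t$ be an independent copy of $G(n,\gamma_jp_j^2)$.

Obtain $G^t$ from $G$ by replacing $X_{t+1},\dots,X_L$ with $W_{t+1},\dots,W_L$. Thus $G^L=G$, and each $G^t$ is an affiliation graph with a denser background. Let $\check G^t$ be $G^t$ with community $t$ left out, so that
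$$G^t=\check G^t\vee X_t,\qquad G^{t-1}=\check G^t\vee W_t .$$
Fix $\delta$. By $(*)$, choose $u$ that is stable for all but $O(Ln^{-\delta/4})$ of the models $\check G^t$. Restrict all graphs and sets to $[u]$, and put $\Phi_t=H(G^t,Z)$. The entropy that we want to bound is at least $\Phi_L$.

Call step $t$ {\it saturated} if $I(S_t;G^t\mid Z)\ge(1-4\delta)k\ln n$, where $k=up_j$ and $j$ is the type of community $t$. Consider a stable step that is not saturated. By (\ref{split}), the minimum in Lemma \ref{L5} must then equal $rK$ when $n$ is large. Lemma \ref{L3} now gives $\Phi_t-\Phi_{t-1}\ge-o(\ln^2n)$. At an unstable step, Lemma \ref{L3} gives $\Phi_t-\Phi_{t-1}\ge-O(\ln^2n)$.

Let $t_1$ be the last saturated step, or $0$ if there is none. Since $L=O(N/\ln^2n)$,
\begin{equation}\label{last}
\Phi_L\ge\Phi_{t_1}-o(N).
\end{equation}
If $t_1=0$, the edges of $G^0$ are independent given $Z$. Then $\Phi_0=NF(B)+o(N)$, as required.

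Otherwise, pass to a subsequence along which the type $j$ of step $t_1$ is constant and the fraction $\tau$ associated with the first $t_1$ communities converges. Let $\xi'$ list the sets of type $j$ in $G^{t_1}$. They are exchangeable, and each has entropy $(1+o(1))k\ln n$. Saturation and subadditivity therefore give $H(\xi'\mid G^{t_1},Z)=O(\delta N)$, with a constant independent of $\delta$.

The model $G^{t_1}$ satisfies (i) and (ii) on $u=(1-o(1))n$ vertices. For $A\supset B$ its function $F$ equals
$$F_\tau(A)=\sum_{i\in B}\frac{2\lambda_i}{c_i}+\tau\sum_{i\in A\setminus B}\frac{2\lambda_i}{c_i}+\psi_{A,B}(\tau).$$
By Lemma \ref{L2}, $F_\tau(A)\ge(1-\tau)F(B)+\tau F(A)$. The induction hypothesis for $B\cup\{j\}$ now yields
\begin{align*}
\Phi_{t_1}&=H(G^{t_1},Z,\xi')-O(\delta N)\\
&\ge N\min_{A\supset B\cup\{j\}}F_\tau(A)-O(\delta N)\ \ge\ N\min_{A\supset B}F(A)-O(\delta N).
\end{align*}
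Combining this with (\ref{last}) and letting $\delta\to0$ proves (\ref{main}).

Finally, let $q_n\to\pi_\emptyset$ be the edge probability of $G$. The relative entropy of $G$ with respect to $G(n,q_n)$ is $Nh(q_n)-H(G)$. If $\emptyset$ minimises $F$, this is $o(N)$, and Lemma \ref{L1}(a) gives the coupling. If not, the entropies of $G$ and $G(n,\pi_\emptyset)$ differ by $\Omega(N)$, and Lemma \ref{L1}(b) excludes it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Write $G=\check G\vee X$, where $(S,X)$ is the community in question. We use $k,K,D$ for its type $j$.

{\it Proof of (a).} Add $M=\lfloor\eps m_j\rfloor$ new communities of type $j$ to $\check G$, and call the result $G^+$. For small fixed $\eps$, the set $A_*$ still minimises $F$ in this model. Applying (\ref{main}) with $B=A_*$ and $B=\emptyset$ shows that the sets with types in $A_*$ have conditional entropy $o(N)$ given $G^+$. In particular this holds for the $M$ new sets. By Lemma \ref{L1}(d),
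$$M\,I(S;G)\ge M\,H(S)-o(N).$$
Thus $H(S\mid G)=o(\ln^2n)$, while $H(S)$ has order $\ln^2n$.

Choose $z_n=o(\ln^2n)$ with $H(S\mid G)=o(z_n)$. List the sets $T$ of size at most $\ln^2n$ with $\PP(S=T\mid G)\ge e^{-z_n}$. There are at most $e^{z_n}$ of them, and by Markov's inequality they include $S$ whp.

{\it Proof of (b).} Put $Z=\xi_{A_*}$, $\psi=\psi_{A_*\cup\{j\},A_*}$ and $r_0=\E D(\pi_{A_*})$. The variable $\pi_{A_*}$ is at least $1-e^{-\lambda_j\gamma_j}>0$, so $r_0$ is finite. As $\tau\to0$,
\begin{equation}\label{deriv}
\psi(0)-\psi(\tau)=\tau\lambda_jr_0+o(\tau).
\end{equation}
To see this, write the left side as the mean relative entropy between the conditional laws of $y$ with and without knowledge of $\Lambda_j(\tau)$. The event $\Lambda_j(\tau)=1$ contributes $\tau\lambda_jr_0+o(\tau)$. The events $\Lambda_j(\tau)=0$ and $\Lambda_j(\tau)\ge2$ contribute $O(\tau^2)$.

Lemma \ref{L2} and the inequality $F(A_*\cup\{j\})>F(A_*)$ give
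$$\lambda_jr_0\le\psi(0)-\psi(1)<2\lambda_j/c_j .$$
We can therefore fix $\delta$ so small that $r_0K<(1-3\delta)k\ln n$ for large $n$.

Regard the first $\lfloor\tau m_j\rfloor$ communities of type $j$ as a separate type $j'$. For small $\tau$, continuity shows that the minimum in (\ref{main}) with $B=A_*\cup\{j'\}$ is attained at $B$. Hence
\begin{align*}
\lfloor\tau m_j\rfloor\,I(S;G\mid Z)&\le I(\xi_{\{j'\}};G\mid Z)\\
&=H(G,Z)+H(\xi_{\{j'\}})-H(G,Z,\xi_{\{j'\}})\\
&=N(\psi(0)-\psi(\tau))+o(N).
\end{align*}
By (\ref{deriv}), $I(S;G\mid Z)\le r_0K+o(K)$.

Now generate $S$ through a set $R\subset[n]$ as in (\ref{split}). Add an independent $G(n,\zeta)$ to the graph, and restrict to a value of $u$ that is stable for $\check G\vee G(n,\zeta)$. Neither operation increases $I(S;G\mid Z,R)$. In the resulting model, convexity of $D$ gives $r\ge\E D(\PP(G_e=1\mid Z))$. This lower bound tends to $r_0$ as $n\to\infty$ and then $\zeta\to0$. Lemma \ref{L5} therefore gives $I(S;G\mid Z,R)\ge r_0K-o(K)$.

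Since $R$ is independent of $Z$, the two bounds and (\ref{split}) imply
\begin{equation}\label{RG}
I(R;G)\le I(R;G\mid Z)=o(\ln^2n).
\end{equation}
Let $\mathcal E$ be the event that $|T\cap R|\ge\eps\ln n$ for some $T\in\mathcal L(G)$. If $R$ were independent of $G$, its probability would be at most
$$e^{o(\ln^2n)}(\varrho\ln^2n)^{\eps\ln n}=\exp\bigl(-(\eps\delta-o(1))\ln^2n\bigr).$$
Data processing gives $\PP(\mathcal E)(\eps\delta-o(1))\ln^2n\le I(R;G)+\ln2$. By (\ref{RG}), $\PP(\mathcal E)\to0$. As $S\subset R$, this proves (b).
\end{proof}

\subsection{Binomial intersection graph}

Put $k=np$ and $c_*=2\lambda/h(q)$. We may assume that $k/\ln n\to c\in[0,\infty]$. Then $m/m_*\to(c_*/c)^2$.

We first record two facts. Since $q\le\lambda$ and $1-q\le\ln(1/q)$, we have
$$h(q)=q\ln(1/q)+(1-q)\lambda\le2\lambda\ln(1/q).$$
Hence
\begin{equation}\label{cq}
c>c_*\quad\text{implies}\quad c\ln(1/q)>1.
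\end{equation}
Next, if $m\ge n^\alpha$, then whp every vertex has at most $(1+o(1))mp$ attributes. Fix $S_i$ and the attributes of a vertex $v\notin S_i$, and suppose that $v$ obeys this bound. Then

$(**)$ {\it the vertices of $S_i$ are adjacent to $v$ independently, each with probability at most $q+o(1)$.}

\begin{proof}[Proof of Theorem \ref{T1}]
In case (b) we have $0<c<c_*$, so $A_*=\emptyset$ and Theorem \ref{T4}(b) applies.

We prove (a) first for $c_*<c<\infty$. The plan is to obtain a short list from most of the vertices and to prune it using the others. By (\ref{cq}), we can choose $\omega\in(0,1/10)$ such that
\begin{equation}\label{omega}
(1-\omega)c>c_*,\qquad c\bigl((1-4\omega)\ln(1/q)-2h(5\omega)\bigr)>1.
\end{equation}
Put $u=\lfloor(1-\omega)n\rfloor$. Theorem \ref{T4}(a), applied to $G[u]$, gives a short list that whp contains all but $o(m)$ of the sets $S_i\cap[u]$. We {\it keep} a listed set $T\subset[u]$ if $|T|\ge(1-2\omega)k$ and $T$ has at least $\omega k/2$ common neighbours outside $[u]$. Whp all but $o(m)$ of the sets $S_i\cap[u]$ are kept.

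Say that $T$ is {\it close to $i$} if $|T\setminus S_i|\le\omega k$. We claim that whp every kept set is close to some $i$.

Condition on the sets $S_i\cap[u]$, which determine the list. We may assume that every vertex of $[u]$ lies in at most $(1+o(1))mp$ of them, and every pair in at most $\ln^2n$. Fix a listed $T$, with $|T|\ge(1-2\omega)k$, that is close to no $i$. Call attribute $i$ {\it heavy} if $|S_i\cap T|\ge2$. There are at most $\ln^6n$ heavy attributes. The other attributes link a vertex $v>u$ to the vertices of $T$ independently, each with probability at most $q+o(1)$.

Split according to whether $v$ has no heavy attribute, exactly one, or at least two. The probability that $v$ is adjacent to all of $T$ is at most
$$(q+o(1))^{(1-2\omega)k}+p\ln^6n\,(q+o(1))^{\omega k}+(p\ln^6n)^2\le n^{-1-\alpha'}$$
for a constant $\alpha'>0$, by (\ref{omega}). The vertices $v>u$ act independently. Hence $T$ is kept with probability at most $n^{-\alpha'\omega k/2}=\exp(-\Omega(\ln^2n))$. A union bound over the short list proves the claim.

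For a kept set $T$, let $\widehat T$ consist of the vertices $v\in[n]$ that have at most $\omega k$ non-neighbours in $T\setminus\{v\}$. If $T$ is close to $i$, then $S_i\subset\widehat T$ and $|S_i|\ge(1-3\omega)k$. Moreover, every vertex of $\widehat T\setminus S_i$ has at least $(1-4\omega)k$ neighbours in $S_i$.

Call $i$ {\it clean} if $|S_i|\le(1+\omega)k$ and no vertex outside $S_i$ has $(1-4\omega)k$ or more neighbours in $S_i$. By $(**)$ and (\ref{omega}), a given $i$ fails to be clean with probability at most
$$o(1)+n\,e^{2h(5\omega)k}(q+o(1))^{(1-4\omega)k}=o(1).$$
If $T$ is close to a clean $i$, then $\widehat T=S_i$.

Discard the sets $\widehat T$ with more than $2k$ vertices. From the rest, choose a maximal family $\widehat{\mathcal S}$ whose members pairwise share fewer than $k/2$ vertices. Distinct members come from distinct indices $i$, because $(1-3\omega)k>k/2$. So whp only $o(m)$ members are not true sets.

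Whp any two true sets share at most four vertices, since $m^2n^5p^{10}\to0$. A set of size at most $2k$ therefore meets at most four true sets in $k/2$ or more vertices. Now let $i$ be clean, with $S_i\cap[u]$ kept. By maximality, $S_i$ is missing from $\widehat{\mathcal S}$ only if it meets a false member in at least $k/2$ vertices. Thus only $o(m)$ true sets are missing.

It remains to treat $c=\infty$. Fix $c_0>\max\{c_*,\,8/(\alpha\ln(1/q))\}$, and choose $u\le n$ with $up/\ln u\to c_0$. Since $p=O(n^{-\alpha/2})$, we have $u\ge n^{\alpha/2}$ for large $n$. The case already proved recovers the sets $S_i\cap[u]$ from $G[u]$, with $o(m)$ errors. Replace each recovered set $T$ by the set of all $v\in[n]$ adjacent to every vertex of $T\setminus\{v\}$. For $T=S_i\cap[u]$ the result contains $S_i$. By $(**)$, it contains another vertex with probability at most $o(1)+n(q+o(1))^{(c_0/2)\ln u}=o(1)$. This completes the proof.
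\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For $0<c<c_*$ the coupling is given by Theorem \ref{T3}. For $c=0$, choose $n'\ge n$ with $n'p/\ln n'\to c_*/2$. Couple $G(n',m,p)$ with $G(n',q)$ so that the expected fraction of differing pairs is $o(1)$. Restrict both graphs to the same uniformly random set of $n$ vertices. This gives $G(n,m,p)$ and $G(n,q)$, with the same expected fraction of differing pairs.

If $\limsup m/m_*<1$, then
$$H(G)\le mnh(p)\le(1+o(1))\,n\sqrt{\lambda m}\,\ln n=(1+o(1))\,Nh(q)\sqrt{m/m_*}.$$
This is smaller than the entropy $Nh(q)$ of $G(n,q)$ by $\Omega(N)$. Lemma \ref{L1}(b) gives the second statement.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACV} E. Arias-Castro and N. Verzelen, Community detection in dense random networks, {\it Ann. Statist.} 42 (2014), 940--969.

\bibitem{BT} M. Behrisch and A. Taraz, Efficiently covering complex networks with cliques of similar vertices, {\it Theoret. Comput. Sci.} 355 (2006), 37--47.

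\bibitem{BL} M. Bloznelis and L. Leskel\"a, Clustering and percolation on superpositions of Bernoulli random graphs, arXiv:1912.13404.

\bibitem{BBN} M. Brennan, G. Bresler and D. Nagaraj, Phase transitions for detecting latent geometry in random graphs, {\it Probab. Theory Related Fields} 178 (2020), 1215--1289.

\bibitem{BGP} G. Bresler, C. Guo and Y. Polyanskiy, Thresholds for reconstruction of random hypergraphs from graph projections, {\it Proc. COLT}, 2024.

\bibitem{BGPY} G. Bresler, C. Guo, Y. Polyanskiy and A. Yao, Partial and exact recovery of a random hypergraph from its graph projection, arXiv:2502.14988.

\bibitem{CKPZ} A. Coja-Oghlan, F. Krzakala, W. Perkins and L. Zdeborov\'a, Information-theoretic thresholds from the cavity method, {\it Adv. Math.} 333 (2018), 694--795.

\bibitem{CT} T. M. Cover and J. A. Thomas, {\it Elements of Information Theory}, 2nd ed., Wiley, 2006.

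\bibitem{FSS} J. A. Fill, E. R. Scheinerman and K. B. Singer-Cohen, Random intersection graphs when $m=\omega(n)$: an equivalence theorem relating the evolution of the $G(n,m,p)$ and $G(n,p)$ models, {\it Random Structures Algorithms} 16 (2000), 156--176.

\bibitem{GRS} A. G\"obel, J. Ruff and L. Schiller, Robust algorithms for finding cliques in random intersection graphs via sum-of-squares, arXiv:2511.20376.

\bibitem{GLX} S. Gong, Z. Li and Q. Xu, Detection and reconstruction of a random hypergraph from noisy graph projection, arXiv:2506.17527.

\bibitem{GT} F. Guerra and F. L. Toninelli, The thermodynamic limit in mean field spin glass models, {\it Comm. Math. Phys.} 230 (2002), 71--79.

\bibitem{KSS} M. Karo\'nski, E. R. Scheinerman and K. B. Singer-Cohen, On random intersection graphs: the subgraph problem, {\it Combin. Probab. Comput.} 8 (1999), 131--159.

\bibitem{Mar} K. Marton, A simple proof of the blowing-up lemma, {\it IEEE Trans. Inform. Theory} 32 (1986), 445--446.

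\bibitem{Mon} A. Montanari, Estimating random variables from random sparse observations, {\it European Trans. Telecommun.} 19 (2008), 385--403.

\bibitem{MG} A. Morgan and C. Guo, Achievability of heterogeneous hypergraph recovery from its graph projection, arXiv:2603.01268.

\bibitem{NRS} S. Nikoletseas, C. Raptopoulos and P. G. Spirakis, Maximum cliques in graphs with small intersection number and random intersection graphs, arXiv:1204.4054.

\bibitem{RXZ} G. Reeves, J. Xu and I. Zadik, The all-or-nothing phenomenon in sparse linear regression, {\it Proc. COLT}, 2019.

\bibitem{YL} J. Yang and J. Leskovec, Community-affiliation graph model for overlapping network community detection, {\it Proc. IEEE ICDM}, 2012.

\end{thebibliography}
\end{document}
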